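\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Nonlocal diffusion on symmetric spaces]{Sharp time asymptotics for nonlocal diffusion on hyperbolic and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior, in every $L^p$ norm, of nonlocal diffusion on hyperbolic space and, more generally, on any Riemannian symmetric space of noncompact type. The kernel needs no smoothness and no moments, and it may be singular. For $p\ge2$ the solution is approximated by that of a translated heat equation, and we find the exact order of the error. For $1\le p<2$ we find a different profile, with a rate of convergence, and we prove that no choice of the coefficients of the heat equation reproduces it.
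\end{abstract}

\maketitle

\section{Introduction.}

Let $M=G/K$ be a Riemannian symmetric space of noncompact type, the model case being hyperbolic space $\HH^N$, $N\ge2$. We denote by $O$ the origin, by $d\mu$ the invariant measure and by $s_{xy}$ the geodesic distance, and we write $|x|=s_{xO}$. Let $J(x,y)=J(y,x)\ge0$ be a measurable $G$-invariant kernel, for instance a function of $s_{xy}$, and put $J(x)=J(O,x)$. Our only size assumption is
\begin{equation}\label{levy}
\int_M\min\{1,|x|^2\}\,J(x)\,d\mu_x<\infty .
\end{equation}
For $\beta\ge0$, with $\beta$ and $J$ not both zero, we set
\[
Lu(x)=\beta\Delta_Mu(x)+\mathrm{p.v.}\!\int_MJ(x,y)\big(u(y)-u(x)\big)\,d\mu_y
\]
and study the behavior as $t\to\infty$ of the solution to
\begin{equation}\label{P}
\begin{cases}
u_t=Lu\qquad&\mbox{in }M\times(0,\infty),\\
u(x,0)=u_0(x)\qquad&\mbox{in }M.
\end{cases}
\end{equation}
The main example is $u_t=J*u-u$ with $\int J\,d\mu=1$. The heat equation and the fractional heat equation are also included.

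In Euclidean space, solutions of $u_t=J*u-u$ behave as solutions of the heat equation if $J$ has a second moment, while heavier tails change the decay rate \cite{CCR}. The problem on manifolds was introduced by Bandle, Gonz\'alez, Fontelos and Wolanski \cite{BGFW}. Their main result concerns $\HH^N$ and a radial probability density $J\in C_0^\infty$. Write its spherical transform as $\hat J(\lambda)=a-b\lambda^2+O(\lambda^4)$, and let $v$ solve
\begin{equation}\label{Qhyp}
v_t=(a-1)v+b\Big(\Delta_{\HH^N}+\frac{(N-1)^2}4\Big)v,\qquad v(\cdot,0)=u_0 .
\end{equation}
They proved that, if $u_0\in L^1\cap L^\infty$ has a bounded Helgason--Fourier transform, then
\begin{equation}\label{old}
e^{(1-a)t}\,t^{3/2}\,\|u(t)-v(t)\|_\infty\to0 .
\end{equation}
The later paper \cite{GIMM} deals with the infinitesimal limit, and we know of no sharpening of \eqref{old}. The exponent $3/2$ is that of Bougerol's local limit theorem for random walks \cite{Bo}; see \cite{To,Ko} for quantitative results in that direction.

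More is known for the heat equation. Convergence in $L^1$ to a multiple of the heat kernel holds for radial data and fails in general \cite{V,APZ}. Naik, Ray and Sarkar \cite{NRS} treated radial data in all $L^p$ norms, for the heat and fractional heat equations. Papageorgiou \cite{Pa} treated the heat equation with nonradial data in exponentially weighted spaces, replacing the mass by a function, and asked whether her theorem holds for all integrable data (see \cite{Pa2} for trees). On $\HH^N$, Ca\~nizo, G\'arriz and Mar\'in \cite{CGM} obtained the $L^1$ profile for integrable data, and the rate $t^{-1/2}$ under an entropy condition and an exponential moment condition. These papers use sharp pointwise bounds for the heat kernel, which are not available under \eqref{levy} alone.

We now describe our results. In Section 2 we collect the tools from harmonic analysis. In Section 3 we split the fundamental solution into a smooth part and an exponentially negligible measure. This is what allows us to assume nothing beyond \eqref{levy}.

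In Section 4 we treat $2\le p\le\infty$ (Theorem \ref{thm-large}). On $\HH^N$, for every radial probability density $J$ and every $u_0\in L^q\cap L^\infty$ with $1\le q<2$, we improve \eqref{old} to
\begin{equation}\label{new}
e^{(1-a)t}\,t^{5/2}\,\big(u(t)-v(t)\big)\to c_1\,u_0*\Phi_0\qquad\mbox{uniformly in }\HH^N.
\end{equation}
Here $c_1>0$ and $\Phi_0$ is the ground spherical function. Thus the hypotheses on the regularity and support of $J$ and on $\hat u_0$ are removed, a full power of $t$ is gained, and no more can be gained.

In Section 5 we treat $1\le p<2$, where the picture is different. We find the profile of $u$ for all $u_0\in L^1\cap L^p$, with relative error $O(t^{-1/2})$ if $u_0$ has a first moment (Theorem \ref{thm-small}). It is governed by the symbol of $L$ near a purely imaginary point that depends on $p$, and not by $a$ and $b$. We then prove that, if $J\not\equiv0$, the solution of \eqref{Qhyp} is exponentially smaller than $u$ in $L^p$, and that no other diffusivity or normalization gives an approximation (Theorem \ref{thm-no}). So the approximation by a heat equation holds exactly in the range $p\ge2$. In the final discussion we also answer the question of \cite{Pa}.

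\section{Preliminaries on symmetric spaces and their Fourier transform.}

Unless another reference is given, the facts in this section can be found in \cite[Chapter IV]{He} and \cite[Section 2]{AJ}.

\subsection{Coordinates}
The group $G$ is connected and semisimple with finite center, and has an Iwasawa decomposition $G=\mathcal N(\exp\fa)K$. The Euclidean space $\fa$ has dimension $\ell$, the rank of $M$. Let $\fa^+$ be the open positive chamber, $W$ the Weyl group, $n_\alpha$ the multiplicity of the root $\alpha$, and $\rho=\frac12\sum_{\alpha>0}n_\alpha\alpha\in\fa^+$. We put
\[
\nu=\ell+2\,\#\{\mbox{indivisible positive roots}\},\qquad \underline H=\min_{\alpha\ \mathrm{simple}}\ip\alpha H\quad(H\in\fa).
\]
Let $B=K/Z_K(\fa)$, with its invariant probability measure $d\omega$. Every point is of the form $x=ke^HO$ with a unique $H=x^+\in\overline{\fa^+}$. For almost every $x$ the class $\omega\in B$ of $k$ is also unique, and we write $x=(H,\omega)$. We normalize $\mu$ so that
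\begin{equation}\label{polar}
d\mu=\prod_{\alpha>0}\big(2\sinh\ip\alpha H\big)^{n_\alpha}dH\,d\omega\le e^{2\ip\rho H}dH\,d\omega .
\end{equation}
The ratio of the two densities tends to $1$ as $\underline H\to\infty$.

If $\omega$ is the class of $k$, define $A(x,\omega)\in\fa$ by $k^{-1}x\in\mathcal Ne^{A(x,\omega)}O$. Then
\begin{equation}\label{lip}
|A(x,\omega)|\le|x|,\qquad|x^+-y^+|\le s_{xy},\qquad|(gx)^+-x^+|\le|gO| .
\end{equation}

On $\HH^N$ one has $\fa=\R$, $W=\{\pm1\}$, $\rho=\frac{N-1}2$, $\nu=3$ and $B=\mathbb S^{N-1}$. The pair $(H,\omega)$ gives the usual polar coordinates, and $A((r,\theta),\omega)=-\log(\cosh r-\sinh r\;\theta\cdot\omega)$.

\subsection{The spherical transform}
We call \emph{radial} the $K$-invariant functions and measures on $M$. Convolutions are taken in $G$, and radial measures commute. The inner product of $\fa$ is extended bilinearly to complex vectors. The spherical functions
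\[
\Phi_\lambda(x)=\int_Be^{\ip{i\lambda+\rho}{A(x,\omega)}}d\omega
\]
are smooth and radial in $x$, and entire and $W$-invariant in $\lambda$. They satisfy $\Phi_\lambda(g^{-1}O)=\Phi_{-\lambda}(gO)$ and $\Phi_{\pm i\rho}\equiv1$. In particular,
\begin{equation}\label{poisson}
\int_Be^{2\ip\rho{A(y,\omega)}}d\omega=1 .
\end{equation}
For $\lambda\in\fa$ they are positive definite and $|\Phi_\lambda|\le\Phi_0$. The function $\Phi_0$ is positive, vanishes at infinity and belongs to $L^p$ for all $p>2$. The convex hull $\mathcal C$ of $W\rho$ is a symmetric neighborhood of $0$, and $|\Phi_\lambda|\le1$ in the tube $\fa+i\mathcal C$. For each fixed $\eta\in\fa^+$ one has \cite{NPP}
\begin{equation}\label{phi}
\Phi_{-i\eta}(x)\asymp e^{\ip{\eta-\rho}{x^+}},\qquad x\in M.
\end{equation}

The transform of a finite radial measure is $\hat\Theta(\lambda)=\int\Phi_{-\lambda}\,d\Theta$. It turns convolutions into products. It is continuous in the tube, holomorphic in its interior, and bounded by the total variation $\|\Theta\|$. If $f\in C_0^\infty$ is radial, $\hat f$ is entire and decays rapidly, uniformly for bounded $\operatorname{Im}\lambda$. The inversion and Plancherel formulas hold with the density $\varpi$ given by
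\begin{equation}\label{inv}
f(x)=\int_\fa\hat f(\lambda)\Phi_\lambda(x)\varpi(\lambda)\,d\lambda,\qquad\varpi(\lambda)=\frac1{(2\pi)^\ell|W|\,c(\lambda)c(-\lambda)} .
\end{equation}
Here $c$ is the Harish-Chandra function, which satisfies $c(-i\eta)>0$ for $\eta\in\fa^+$ and $c(-i\rho)=1$. The density $\varpi\ge0$ is $W$-invariant and of polynomial growth. As $\lambda\to0$ we have $\varpi=(1+o(1))\varpi_0$, where $\varpi_0\not\equiv0$ is a homogeneous polynomial of degree $\nu-\ell$.

The Harish-Chandra expansion, with Gangolli's bounds for its coefficients \cite{G2,AJ}, gives for $\underline H\ge1$ and almost every $\lambda\in\fa$
\begin{equation}\label{HC}
\Phi_\lambda(e^HO)=\sum_{w\in W}c(w\lambda)\,e^{\ip{iw\lambda-\rho}H}\big(1+E(w\lambda,H)\big).
\end{equation}
The functions $E(\lambda,H)$ and $c(-\lambda)^{-1}$ are continuous for $\lambda\in\fa+i\overline{\fa^+}$, holomorphic in the interior of this set, and satisfy on it
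\begin{equation}\label{HC2}
|E(\lambda,H)|\le Ce^{-\underline H},\qquad|c(-\lambda)^{-1}|\le C(1+|\lambda|)^C .
\end{equation}

Finally, we need two convolution inequalities; see \cite{Co1,Co2}. Herz's principle states that, for a radial measure $\Theta$,
\begin{equation}\label{herz}
\|f*\Theta\|_p\le\|f\|_p\int_M\Phi_{-i(2/p-1)\rho}\,d|\Theta|,\qquad1\le p\le2 .
\end{equation}
The Kunze--Stein inequality, interpolated with $L^1*L^\infty\subset L^\infty$, states that
\begin{equation}\label{KS}
\|f*k\|_{p_0}\le C\|f\|_q\|k\|_{p_0},\qquad1\le q<2\le p_0<q' .
\end{equation}

Throughout, $C$ and $\delta$ are positive constants, independent of $t$ and $u_0$, that may change from line to line.

\section{The symbol and the fundamental solution.}

The symbol of $L$ is
\[
m(\lambda)=-\beta\big(\ip\lambda\lambda+|\rho|^2\big)+\int_M(\Phi_{-\lambda}-1)J\,d\mu,\qquad\lambda\in\fa+i\mathcal C .
\]
Since $\Phi_\lambda(x)=1+O(|x|^2)$, it is continuous in the tube and holomorphic in its interior. By Gangolli's L\'evy--Khintchine theorem \cite{G1,LW}, there is a convolution semigroup $\Pi_t$ of radial probability measures with $\hat\Pi_t=e^{tm}$ on $\fa$, and hence in the whole tube. The solution of \eqref{P} is, by definition, $u(t)=u_0*\Pi_t$. If $\beta=0$ and $J\in L^1$, this is the usual solution, as
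\begin{equation}\label{series}
\Pi_t=e^{-t\|J\|_1}\Big(\delta_O+\sum_{k\ge1}\frac{t^k}{k!}J^{*k}\Big).
\end{equation}
We put
\[
\kappa=-m(0),\qquad\Lambda(\eta)=m(i\eta)\quad(\eta\in\mathcal C).
\]

\begin{lemm}\label{lem-symbol}
There is an even, absolutely continuous measure $j\ge0$ on $\fa$, which is nonzero if $J\not\equiv0$, such that in the tube
\begin{equation}\label{cos}
m(\lambda)=-\kappa-\beta\ip\lambda\lambda+\int_\fa\big(\cos\ip\lambda H-1\big)\,dj(H).
\end{equation}
The function $\Lambda$ is $W$-invariant and strictly convex, $\Lambda\ge-\kappa$, and $\Lambda(\rho)=0$. Moreover,
\begin{equation}\label{gap}
\operatorname{Re}m(\xi+i\eta)\le\Lambda(\eta)-\delta\min\{1,|\xi|^2\},\qquad\xi\in\fa,\ \eta\in\mathcal C .
\end{equation}
\end{lemm}

\begin{proof}
Let $j$ be the even part of the image under $A$ of $e^{\ip\rho{A(x,\omega)}}J(x)\,d\mu_x\,d\omega$. It is absolutely continuous because each $A(\cdot,\omega)$ is a submersion. Using $|A|\le|x|$ for $|x|\le1$ and $\Phi_{\pm i\eta}\le1$ for $|x|>1$, we get from \eqref{levy}
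\[
\int_\fa\min\{1,|H|^2\}\cosh\ip\eta H\,dj<\infty,\qquad\eta\in\mathcal C .
\]
The symmetry of $J$ makes $m$ even, and \eqref{cos} follows by averaging $m(\lambda)$ and $m(-\lambda)$. In particular,
\begin{equation}\label{Lambda}
\Lambda(\eta)=-\kappa+\beta|\eta|^2+\int_\fa\big(\cosh\ip\eta H-1\big)\,dj .
\end{equation}
This gives $\Lambda\ge-\kappa$ and, as hyperplanes are $j$-null, strict convexity. The $W$-invariance and $\Lambda(\rho)=0$ follow from the definition of $m$. Next,
\[
\Lambda(\eta)-\operatorname{Re}m(\xi+i\eta)=\beta|\xi|^2+\int_\fa\big(1-\cos\ip\xi H\big)\cosh\ip\eta H\,dj ,
\]
which proves \eqref{gap} if $\beta>0$. Otherwise take a nonzero finite measure $0\le j_0\le j$ with compact support. The function $\int(1-\cos\ip\xi H)\,dj_0$ is positive for $\xi\ne0$, has a positive definite Hessian at $0$, and tends to $\|j_0\|$ at infinity by the Riemann--Lebesgue lemma. So \eqref{gap} holds again.
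\end{proof}

For a smooth kernel, removing the Dirac mass from \eqref{series} leaves a smooth function. This observation goes back to \cite{CCR}. The following lemma is a substitute for arbitrary kernels, obtained by the classical device of splitting off a smooth component of one step.

\begin{lemm}\label{lem-split}
There are $\delta>0$ and a radial $f\in C_0^\infty(M)$ such that $\sigma=\Pi_1-f$ satisfies $\|\sigma\|\le e^{-\kappa-2\delta}$. For $t\ge2$ put $n=\lfloor t\rfloor-1$ and
\[
\Theta_t=\sum_{k=0}^{n-1}\sigma^{*k}*\Pi_{t-k-1},\qquad w_t=\Theta_t*f,\qquad R_t=\sigma^{*n}*\Pi_{t-n-1}.
\]
Then $\Pi_t=w_t+\Pi_1*R_t$, and
\begin{equation}\label{split}
u(t)=u_0*w_t+u(1)*R_t,\qquad\|R_t\|\le Ce^{-(\kappa+\delta)t}.
\end{equation}
Moreover, for $\lambda=\xi+i\eta$ in the tube and every $d\ge0$,
\begin{align}
|\hat w_t(\lambda)-e^{tm(\lambda)}|&\le Ce^{-(\kappa+\delta)t},\label{w1}\\
|\hat w_t(\lambda)|&\le C_d(1+|\xi|)^{-d}\,e^{t\Lambda(\eta)-\delta t\min\{1,|\xi|^2\}},\label{w2}\\
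\int_M\Phi_{-i\eta}\,d|\Theta_t|&\le Ce^{t\Lambda(\eta)}.\label{w3}
\end{align}
\end{lemm}

\begin{proof}
We claim that the singular part of $\Pi_1$ has mass less than $e^{-\kappa}$. If $\beta>0$, a heat kernel is a convolution factor of $\Pi_1$, so there is no singular part. If $\beta=0$, then $\kappa=\int(1-\Phi_0)J<\int J\le\infty$. Hence $J_1=J\mathbf 1_{\{|x|>\ep\}}$ satisfies $\kappa<\|J_1\|_1<\infty$ for small $\ep$. Now $\Pi_1$ is the convolution of the probability measures associated with $J_1$ and with $J-J_1$. By \eqref{series}, its singular part has mass at most $e^{-\|J_1\|_1}$, as claimed.

We take for $f$ a sufficiently good $L^1$ approximation of the absolutely continuous part of $\Pi_1$. We then take $\delta$ so small that both $\|\sigma\|\le e^{-\kappa-2\delta}$ and \eqref{gap} hold. Summing the identities
\[
\sigma^{*k}*\Pi_{t-k}-\sigma^{*(k+1)}*\Pi_{t-k-1}=\sigma^{*k}*\Pi_{t-k-1}*f,\qquad0\le k<n,
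\]
we get $\Pi_t=w_t+\Pi_1*R_t$. This gives \eqref{split} and \eqref{w1}.

Let $z=\Lambda(\eta)-\delta\min\{1,|\xi|^2\}$, so that $z\ge-\kappa-\delta$. Then
\[
|\hat\Theta_t(\lambda)|\le\sum_{k<n}e^{-(\kappa+2\delta)k}e^{(t-k-1)z}\le Ce^{tz}\sum_{k\ge0}e^{-\delta k},
\]
and \eqref{w2} follows from the decay of $\hat f$. Finally, $|\Theta_t|\le\sum_k|\sigma|^{*k}*\Pi_{t-k-1}$, and the same computation at $\xi=0$ gives \eqref{w3}.
\end{proof}

\section{Time asymptotics for $p\ge2$.}

By \eqref{cos}, near the origin $m(\lambda)=-\kappa-b(\lambda)+b_4(\lambda)+O(|\lambda|^6)$, where
\[
b(\lambda)=\beta\ip\lambda\lambda+\frac12\int_\fa\ip\lambda H^2dj,\qquad b_4(\lambda)=\frac1{24}\int_\fa\ip\lambda H^4dj .
\]
The form $b$ is positive definite and $W$-invariant. Hence $b(\lambda)=\sum_i\beta_i|\lambda_i|^2$ with $\beta_i>0$, where the sum runs over the irreducible factors $M_i$ of $M$. We compare $u$ with the solution of
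\begin{equation}\label{Q}
v_t=-\kappa v+\sum_i\beta_i\big(\Delta_{M_i}+|\rho_i|^2\big)v,\qquad v(\cdot,0)=u_0 .
\end{equation}
It is given by $v(t)=u_0*h_t$, where $h_t>0$ and $\hat h_t=e^{-t(\kappa+b)}$. For $u_t=J*u-u$ on $\HH^N$ we have $\kappa=1-a$, and \eqref{Q} is \eqref{Qhyp}.

In what follows we assume that $u(1)\in L^p$. This holds whenever $u_0\in L^p$, since $\|u(1)\|_p\le\|u_0\|_p$.

\begin{theo}\label{thm-large}
Let $1\le q<2\le p\le\infty$, $u_0\in L^q(M)$ and $u(1)\in L^p(M)$. Put $\nu_2=\nu/4$, and $\nu_p=\nu/2$ for $p>2$. Then, for $t\ge2$,
\begin{equation}\label{rate}
\|u(t)-v(t)\|_p\le Ce^{-\kappa t}\,t^{-\nu_p-1}\big(\|u_0\|_q+\|u(1)\|_p\big).
\end{equation}
If $p>2$, the following limits hold in $L^p(M)$:
\begin{equation}\label{limits}
e^{\kappa t}t^{\nu/2}u(t)\to c_0\,u_0*\Phi_0,\qquad e^{\kappa t}t^{\nu/2+1}\big(u(t)-v(t)\big)\to c_1\,u_0*\Phi_0,
\end{equation}
where $c_0=\int_\fa e^{-b}\varpi_0\,d\xi$ and $c_1=\int_\fa b_4e^{-b}\varpi_0\,d\xi$.

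If $J\not\equiv0$ and $u_0*\Phi_0\not\equiv0$ (for instance, if $0\le u_0\not\equiv0$), then, for $p=2$ as well as for $p>2$, both $e^{\kappa t}t^{\nu_p}\|u(t)\|_p$ and $e^{\kappa t}t^{\nu_p+1}\|u(t)-v(t)\|_p$ have finite positive limits.
\end{theo}

\begin{proof}
By \eqref{split}, $\|u(1)*R_t\|_p\le Ce^{-(\kappa+\delta)t}\|u(1)\|_p$. So we may replace $u(t)$ by $u_0*w_t$. Let $k_t=w_t-h_t$.

Fix $\ep>0$ such that $|m+\kappa+b|\le b/2$ and $\varpi\le2\varpi_0$ for real $\lambda$ with $|\lambda|\le\ep$. By \eqref{w1} and \eqref{w2} we have on $\fa$, for every $d$,
\[
e^{\kappa t}\hat k_t=\psi_t+O\big(e^{-\delta t}(1+|\lambda|)^{-d}\big),\qquad\psi_t=\big(e^{t(m+\kappa)}-e^{-tb}\big)\mathbf 1_{\{|\lambda|\le\ep\}} .
\]
The expansion of $m$ gives
\begin{equation}\label{dom}
t\,\psi_t(\xi/\sqrt t)\to b_4(\xi)e^{-b(\xi)},\qquad|t\,\psi_t(\xi/\sqrt t)|\le C|\xi|^4e^{-b(\xi)/2}.
\end{equation}

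Assume first that $p>2$. We use the Kunze--Stein inequality, as is done for the heat semigroup in \cite{CoGM}. Fix $2<p_0<\min\{p,q'\}$. By \eqref{KS} and H\"older's inequality, $k\mapsto u_0*k$ is bounded on $L^{p_0}\cap L^\infty\subset L^p$, with norm at most $C\|u_0\|_q$. Since $|\Phi_\lambda|\le\Phi_0$, the map $\lambda\mapsto\Phi_\lambda$ is bounded and continuous from $\fa$ to $L^{p_0}\cap L^\infty$. Therefore $\lambda\mapsto u_0*\Phi_\lambda$ is continuous from $\fa$ to $L^p$ and bounded by $C\|u_0\|_q$. By \eqref{inv},
\[
u_0*k_t=\int_\fa\hat k_t(\lambda)\,(u_0*\Phi_\lambda)\,\varpi(\lambda)\,d\lambda
\]
as an integral in $L^p$. We substitute $\lambda=\xi/\sqrt t$. Then \eqref{dom} gives \eqref{rate} and, by dominated convergence, the second limit in \eqref{limits}.

Now let $p=2$, and put $\mathcal E(\lambda)=\int_M(u_0*\Phi_\lambda)\,\overline{u_0}\,d\mu$. By the previous paragraph with exponent $q'$, the function $\mathcal E$ is continuous and bounded by $C\|u_0\|_q^2$. Since $\Phi_0$ is positive definite, the Cauchy--Schwarz inequality shows that $\mathcal E(0)>0$ unless $u_0*\Phi_0\equiv0$. Applying \eqref{inv} to the convolution of $k_t$ with its adjoint, we get
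\[
\|u_0*k_t\|_2^2=\int_\fa|\hat k_t(\lambda)|^2\,\mathcal E(\lambda)\,\varpi(\lambda)\,d\lambda .
\]
The same substitution gives \eqref{rate} and
\[
e^{2\kappa t}t^{\nu/2+2}\|u_0*k_t\|_2^2\to\mathcal E(0)\int_\fa b_4^2\,e^{-2b}\varpi_0\,d\xi .
\]

The statements on $u(t)$ itself are obtained in the same way, with $w_t$ in place of $k_t$. Instead of \eqref{dom} we use that $e^{t(m+\kappa)(\xi/\sqrt t)}$ tends to $e^{-b(\xi)}$ and is bounded by $e^{-b(\xi)/2}$ for $|\xi|\le\ep\sqrt t$. Finally, if $J\not\equiv0$ then $b_4(\xi)>0$ for $\xi\ne0$, so all the constants obtained are positive.
\end{proof}

\begin{rema}
Taking $M=\HH^N$, $p=\infty$, $\beta=0$ and $\int J\,d\mu=1$ we obtain \eqref{new}.
\end{rema}

\section{Time asymptotics for $p<2$.}

In this section $1\le p<2$ is fixed, and
\[
\gamma=\Big(\frac2p-1\Big)\rho\in\fa^+\cap\mathcal C,\qquad\tau_t=t^{-\frac\ell2(1-\frac1p)} .
\]
We first study a convolution semigroup on $\fa$. Then we transfer the information to $M$, and finally we compare with the heat equation. The estimates are stated for $t\ge2$. They are trivial for bounded $t$, so in the proofs we take $t$ large.

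\subsection{An auxiliary Euclidean problem}
For a finite radial measure $\Theta$, let $T\Theta$ be the image under $A$ of $e^{\ip{\rho+\gamma}{A(x,\omega)}}d\Theta(x)\,d\omega$. This is a weighted Abel transform. If $\F$ denotes the Euclidean Fourier transform with kernel $e^{-i\ip\xi H}$, then
\[
\F(T\Theta)(\xi)=\hat\Theta(\xi+i\gamma),\qquad\|T\Theta\|\le\int_M\Phi_{-i\gamma}\,d|\Theta|\le\|\Theta\| .
\]
In particular $T$ preserves convolutions. With the notation of Lemma \ref{lem-split}, put
\[
P_t=e^{-t\Lambda(\gamma)}T\Pi_t,\qquad Q_t=e^{-t\Lambda(\gamma)}T\Theta_t,\qquad F=Tf,\qquad g_t=F*Q_t .
\]
Then $F\in C_0^\infty(\fa)$, and $P_t$ is the probability measure on $\fa$ with
\begin{equation}\label{Pt}
\F P_t(\xi)=e^{t(m(\xi+i\gamma)-\Lambda(\gamma))}.
\end{equation}
By Lemma \ref{lem-split} and $\Lambda(\gamma)\ge-\kappa$,
\begin{equation}\label{PQ}
\|Q_t\|\le C,\qquad\|P_t-g_t\,dH\|\le Ce^{-\delta t}.
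\end{equation}

The $L^1$ part of the next lemma is a form of the coupling estimate for L\'evy processes in \cite{SW}. We include a proof.

\begin{lemm}\label{lem-euclid}
If $S$ is a Schwartz function on $\fa$, then $\|S*Q_t\|_p\le C\tau_t$. If moreover $\int S=0$, then $\|S*Q_t\|_p\le Ct^{-1/2}\tau_t$. In particular,
\[
\|g_t\|_p\le C\tau_t,\qquad\|\nabla g_t\|_p\le Ct^{-1/2}\tau_t .
\]
\end{lemm}

\begin{proof}
We have $Q_t=e^{-\Lambda(\gamma)}\sum_{k<n}\Sigma^{*k}*P_{t-k-1}$, where $\Sigma=e^{-\Lambda(\gamma)}T\sigma$ has total variation less than $1$. So it suffices to prove the bounds for $S*P_t$, $t\ge1$. By interpolation we need only consider the $L^\infty$ and $L^1$ norms.

By \eqref{gap}, $\int|\F S|\,|\F P_t|\,d\xi$ is $O(t^{-\ell/2})$, and it is $O(t^{-(\ell+1)/2})$ if $\F S(0)=0$. This gives the $L^\infty$ bounds. As $\|S*P_t\|_1\le\|S\|_1$, it remains to show that $\|S*P_t\|_1\le Ct^{-1/2}$ when $\int S=0$.

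Replace $J$ by $J\mathbf 1_{\{\ep<|x|<1/\ep\}}$, with $\ep$ so small that the operator remains nonzero. By \eqref{Pt}, the old $P_t$ is the convolution of the new one with a probability measure. So we may assume that $j$ is finite and compactly supported. After translating $P_t$ by its mean, we have $\F P_t=e^{t\chi}$. Here $\chi$ is smooth, its derivatives have polynomial growth, $\nabla\chi(0)=0$ and $\operatorname{Re}\chi\le-\delta\min\{1,|\xi|^2\}$. Consider
\[
\phi_t(\xi)=\sqrt t\;\F S(\xi/\sqrt t)\,e^{t\chi(\xi/\sqrt t)} .
\]
Each derivative of $\phi_t$ is bounded by $C(1+|\xi|)^Ce^{-\delta|\xi|^2}$ for $|\xi|\le\sqrt t$. For $|\xi|\ge\sqrt t$ it is bounded by $C_d\,t^Ce^{-\delta t}(|\xi|/\sqrt t)^{-d}$, for every $d$. Hence $\{\phi_t\}_{t\ge1}$ is bounded in the Schwartz space, and $\sqrt t\,\|S*P_t\|_1=\|\F^{-1}\phi_t\|_1\le C$.
\end{proof}

We now define the radial factor $\Gamma_t$ of the profile.
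\begin{itemize}
\item If $p=1$, $\Gamma_t$ is the density of the absolutely continuous part of $P_t$.
\item If $1<p<2$, then $\gamma$ is interior to $\mathcal C$, and $\Gamma_t$ is the Gaussian density on $\fa$ with mean $tV$ and covariance $tD$, where
\[
V=\nabla\Lambda(\gamma),\qquad D=\nabla^2\Lambda(\gamma).
\]
The matrix $D$ is positive definite by \eqref{Lambda}.
\end{itemize}

\begin{lemm}\label{lem-gauss}
There holds $\|g_t-\Gamma_t\|_p\le Ct^{-1/2}\tau_t$, and $\|\Gamma_t\|_p\asymp\tau_t$ for large $t$.
\end{lemm}

\begin{proof}
For $p=1$ both claims follow from \eqref{PQ}. For $p>1$ the second is a direct computation, and for the first we use Cram\'er's change of contour. Let $\theta\in\fa$ be a unit vector and $\zeta=\xi+i\theta/\sqrt t$. By \eqref{w2} and Cauchy's theorem,
\[
g_t(H)-\Gamma_t(H)=(2\pi)^{-\ell}\int_\fa e^{i\ip\zeta{H-tV}}\Psi_t(\zeta)\,d\xi,
\]
where
\[
\Psi_t(\zeta)=e^{it\ip\zeta V-t\Lambda(\gamma)}\,\hat w_t(\zeta+i\gamma)-e^{-t\ip{D\zeta}\zeta/2}.
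\]
We have $m(\zeta+i\gamma)=\Lambda(\gamma)-i\ip\zeta V-\frac12\ip{D\zeta}\zeta+O(|\zeta|^3)$. Hence, for a small fixed $\ep$ and $|\xi|\le\ep$, \eqref{w1} gives
\[
|\Psi_t(\zeta)|\le Ct|\zeta|^3e^{-\delta t|\xi|^2}+Ce^{C\sqrt t-\delta t}.
\]
By \eqref{w2}, the integral of $|\Psi_t|$ over $|\xi|>\ep$ is $O(e^{C\sqrt t-\delta t})$. Thus $\int|\Psi_t|\,d\xi\le Ct^{-(\ell+1)/2}$, uniformly in $\theta$. Choosing $\theta$ in the direction of $H-tV$, we get
\[
|g_t(H)-\Gamma_t(H)|\le Ct^{-(\ell+1)/2}e^{-|H-tV|/\sqrt t},
\]
and it only remains to take the $L^p$ norm.
\end{proof}

\subsection{Asymptotic profile}
We first show that only points far from the walls of the chamber matter. The proof uses no moments of $J$, even for $p=1$.

\begin{lemm}\label{lem-walls}
There is $\ep>0$ such that, with $\Omega_t=\{H\in\fa:\underline H\ge\ep t\}$,
\[
\|g_t\|_{L^p(\fa\setminus\Omega_t)}+e^{-t\Lambda(\gamma)}\|w_t\|_{L^p(\{x^+\notin\Omega_t\})}\le Ce^{-\delta t}.
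\]
\end{lemm}

\begin{proof}
Let $\alpha$ be a simple root and $s_\alpha\in W$ its reflection. Put
\[
\gamma'=\tfrac34\gamma+\tfrac14s_\alpha\gamma=\gamma-\theta\alpha,\qquad\theta>0 .
\]
Then $\gamma'\in\mathcal C$. Also $\gamma'\in\fa^+$, because $\ip{\gamma'}\alpha=\frac12\ip\gamma\alpha$ and distinct simple roots have nonpositive inner product. By strict convexity and $W$-invariance, $\Lambda(\gamma')<\Lambda(\gamma)$. Consider the two quantities
\[
|Q_t|\big(\{\ip\alpha H<2\ep t\}\big)\qquad\mbox{and}\qquad e^{-t\Lambda(\gamma)}\int_{\{\ip\alpha{x^+}<2\ep t\}}\Phi_{-i\gamma}\,d|\Theta_t| .
\]
In the first we bound the indicator function by $e^{2\theta\ep t-\theta\ip\alpha H}$. In the second we use \eqref{phi}. By \eqref{w3}, both are at most
\[
Ce^{2\theta\ep t-t\Lambda(\gamma)}\int_M\Phi_{-i\gamma'}\,d|\Theta_t|\le Ce^{t(2\theta\ep+\Lambda(\gamma')-\Lambda(\gamma))}\le Ce^{-\delta t},
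\]
for all simple $\alpha$, if $\ep$ is small.

Now $F$ and $f$ have compact support. So, by \eqref{lip}, the values of $g_t$ and $w_t$ in the regions under consideration involve only the restrictions of $Q_t$ and $\Theta_t$ to $\{\underline H<2\ep t\}$. We conclude by Young's inequality for $g_t$ and by \eqref{herz} for $w_t$.
\end{proof}

Define the radial function
\[
U_t(x)=e^{-\frac2p\ip\rho{x^+}}g_t(x^+).
\]
The next proof moves the contour in the Harish-Chandra expansion, as is done for the heat kernel in \cite{AJ,APZ,NRS}.

\begin{prop}\label{prop-kernel}
There holds $\big\|e^{-t\Lambda(\gamma)}w_t-c(-i\gamma)^{-1}U_t\big\|_p\le Ct^{-1/2}\tau_t$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-walls} and \eqref{polar} it suffices to consider $x^+=H\in\Omega_t$. We insert \eqref{HC} in \eqref{inv} and use $W$-invariance:
\[
w_t(e^HO)=(2\pi)^{-\ell}\int_\fa\frac{\hat w_t(\lambda)}{c(-\lambda)}\,e^{\ip{i\lambda-\rho}H}\big(1+E(\lambda,H)\big)\,d\lambda .
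\]
In the complex coordinate along $\gamma$, the integrand is holomorphic for $\operatorname{Im}\lambda=s\gamma$, $0<s<1$, and continuous for $0\le s\le1$. It decays rapidly by \eqref{HC2} and \eqref{w2}. So we may move the integration to $\fa+i\gamma$. Since $\rho+\gamma=2\rho/p$, we obtain
\begin{equation}\label{shifted}
e^{-t\Lambda(\gamma)+\frac2p\ip\rho H}\,w_t(e^HO)=(F_1*Q_t)(H)+\int_\fa F_2(H,H-Z)\,dQ_t(Z),
\end{equation}
where
\[
\F F_1(\xi)=\frac{\hat f(\xi+i\gamma)}{c(-\xi-i\gamma)},\qquad F_2(H,\cdot)=\F^{-1}\big[\F F_1\cdot E(\cdot+i\gamma,H)\big].
\]
As $\gamma$ lies in the open chamber, Cauchy's estimates extend the bounds \eqref{HC2} to all derivatives on $\fa+i\gamma$. Hence $F_1$ is a Schwartz function and
\[
|F_2(H,Z)|\le Ce^{-\ep t}(1+|Z|)^{-\ell-1},\qquad H\in\Omega_t .
\]
By \eqref{PQ}, the last term in \eqref{shifted} is $O(e^{-\ep t})$ in $L^p(\Omega_t)$. On the other hand, $F_1-c(-i\gamma)^{-1}F$ has zero integral. So Lemma \ref{lem-euclid} gives
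\[
\|F_1*Q_t-c(-i\gamma)^{-1}g_t\|_p\le Ct^{-1/2}\tau_t .
\]
The result follows from \eqref{polar}.
\end{proof}

Next we move the pole. The geometric step is the one used in \cite{APZ,Pa} for poles in a bounded set. Here we need an estimate that is uniform in the pole.

\begin{lemm}\label{lem-pole}
Let $y=gO$. As functions of $x=(H,\omega)$,
\[
\big\|U_t(g^{-1}x)-e^{\frac2p\ip\rho{A(y,\omega)}}U_t(x)\big\|_p\le C\tau_t\min\Big\{1,\frac{1+|y|}{\sqrt t}\Big\}.
\]
\end{lemm}

\begin{proof}
By the invariance of $\mu$ and by \eqref{poisson}, both functions have norm $\|U_t\|_p\le C\tau_t$. So we may assume that $|y|\le\sqrt t$. If $\underline H<\ep t/2$, then by \eqref{lip} neither $H$ nor $(g^{-1}x)^+$ lies in $\Omega_t$. By Lemma \ref{lem-walls} this region contributes $O(e^{-\delta t})$.

Let now $x=ke^HO$ with $\underline H\ge\ep t/2$, and let $A=A(y,\omega)$. Write $k^{-1}g=ne^Ak'$ with $n\in\mathcal N$ and $k'\in K$. Then
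\[
g^{-1}x=k'^{-1}e^{H-A}n_HO,\qquad n_H=e^{-H}n^{-1}e^H .
\]
We have $|nO|\le|y|+|A|\le2|y|$, so $\|\mathrm{Ad}\,n\|\le Ce^{C|y|}$. Since $\mathrm{ad}(\log n)$ is a polynomial in the unipotent operator $\mathrm{Ad}\,n$, also $|\log n|\le Ce^{C|y|}$. Therefore
\[
|n_HO|\le C|\log n_H|\le Ce^{C|y|-\underline H}\le e^{-\ep t/4}.
\]
As $H-A\in\fa^+$, \eqref{lip} gives $(g^{-1}x)^+=H-A+Z$ with $|Z|\le e^{-\ep t/4}$. The function to be estimated is thus
\[
e^{-\frac2p\ip\rho H}\,e^{\frac2p\ip\rho A}\Big[e^{-\frac2p\ip\rho Z}g_t(H-A+Z)-g_t(H)\Big].
\]
Let $\mathcal B$ be a ball containing the $1$-neighborhood of the support of $F$. The bracket is bounded by
\[
|g_t(H-A)-g_t(H)|+Ce^{-\ep t/4}\big(\mathbf 1_{\mathcal B}*|Q_t|\big)(H-A).
\]
For fixed $\omega$, the $L^p(dH)$ norm of this expression is at most
\[
|y|\,\|\nabla g_t\|_p+Ce^{-\ep t/4}\le C(1+|y|)\,t^{-1/2}\tau_t .
\]
We raise to the power $p$ and integrate in $\omega$, using \eqref{polar} and \eqref{poisson}.
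\end{proof}

The angular factor of the profile is the mass function introduced in \cite{Pa},
\begin{equation}\label{mass}
\MM_p(\omega)=\int_Mu_0(y)\,e^{\frac2p\ip\rho{A(y,\omega)}}d\mu_y .
\end{equation}
By \eqref{poisson} and Minkowski's inequality, it is defined almost everywhere for each $u_0\in L^1$, and
\begin{equation}\label{mass2}
\|\MM_p\|_{L^p(B)}\le\|u_0\|_1 .
\end{equation}
We can now state the main result of this section.

\begin{theo}\label{thm-small}
Let $1\le p<2$, $u_0\in L^1(M)$ and $u(1)\in L^p(M)$. Then, for $t\ge2$,
\begin{multline*}
\tau_t^{-1}\Big\|e^{-t\Lambda(\gamma)}u(t)-\frac{\MM_p(\omega)}{c(-i\gamma)}\,e^{-\frac2p\ip\rho H}\,\Gamma_t(H)\Big\|_{L^p(M)}\\
\le C\int_M|u_0(y)|\min\Big\{1,\frac{1+|y|}{\sqrt t}\Big\}d\mu_y+Ce^{-\delta t}\|u(1)\|_p .
\end{multline*}
The right hand side tends to $0$, and it is $O(t^{-1/2})$ if $\int|y|\,|u_0(y)|\,d\mu_y<\infty$. In particular, if $\MM_p\not\equiv0$,
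\begin{equation}\label{norm}
\|u(t)\|_p\sim\frac{\|\MM_p\|_{L^p(B)}}{c(-i\gamma)}\,\|\Gamma_t\|_p\,e^{t\Lambda(\gamma)}\asymp\tau_t\,e^{t\Lambda(\gamma)}\qquad\mbox{as }t\to\infty .
\end{equation}
\end{theo}

\begin{proof}
By \eqref{split} and $\Lambda(\gamma)\ge-\kappa$, the term $u(1)*R_t$ contributes at most $Ce^{-\delta t}\|u(1)\|_p$. The other term is
\[
(u_0*w_t)(x)=\int_Gu_0(gO)\,w_t(g^{-1}x)\,dg .
\]
By Proposition \ref{prop-kernel}, Lemma \ref{lem-pole} and Minkowski's inequality, the asserted estimate holds with $g_t$ in place of $\Gamma_t$. Replacing $g_t$ by $\Gamma_t$ adds at most $Ct^{-1/2}\|u_0\|_1$, by \eqref{polar}, \eqref{mass2} and Lemma \ref{lem-gauss}. The right hand side tends to $0$ by dominated convergence.

By Lemmas \ref{lem-gauss} and \ref{lem-walls}, $\|\Gamma_t\|_{L^p(\fa\setminus\Omega_t)}=o(\tau_t)$. On $\Omega_t$ the ratio of the two densities in \eqref{polar} tends uniformly to $1$. This gives \eqref{norm}.
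\end{proof}

\subsection{Comparison with the heat equation}
For the heat equation, $V=2\gamma$ and $D=2I$, so the drift and the spread of the profile are tied by $V=D\gamma$. Jumps always break this relation, and this leads to the following result.

\begin{theo}\label{thm-no}
Let $J\not\equiv0$, $1\le p<2$, and let $u_0\in L^1\cap L^p$ be nonnegative and not identically zero. The solution $v$ of \eqref{Q} satisfies $\|v(t)\|_p/\|u(t)\|_p=O(e^{-\delta t})$. Moreover,
\begin{equation}\label{no}
\liminf_{t\to\infty}\ \inf_{s>0,\ z\in\R}\ \frac{\|u(t)-z\,e^{s\Delta_M}u_0\|_p}{\|u(t)\|_p}>0 .
\end{equation}
\end{theo}

\begin{proof}
By \eqref{herz}, $\|v(t)\|_p\le e^{t(b(\gamma)-\kappa)}\|u_0\|_p$. Since $\cosh r-1>r^2/2$ for $r\ne0$, \eqref{Lambda} gives $\Lambda(\gamma)>b(\gamma)-\kappa$. As $\MM_p>0$, the first claim follows from \eqref{norm}.

Suppose that the quotient in \eqref{no} tends to $0$ along $t_n\to\infty$, $s_n$, $z_n$. Then $z_n>0$ for large $n$. Hence the probability densities proportional to $u(t_n)^p$ and to $(e^{s_n\Delta_M}u_0)^p$ differ by $o(1)$ in $L^1$. We take their images under $x\mapsto x^+$. By Theorem \ref{thm-small} and the end of its proof, the first image is $\Gamma_{t_n}^p/\|\Gamma_{t_n}\|_p^p+o(1)$ in $L^1(\fa)$, and its mass leaves every compact set. This forces $s_n\to\infty$, because $\{e^{s\Delta_M}u_0:0\le s\le s_0\}$ is compact in $L^p\setminus\{0\}$. By Theorem \ref{thm-small} for $L=\Delta_M$, the second image is, up to $o(1)$, Gaussian with mean $2s_n\gamma$ and covariance $2s_nI/p$.

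Put $r=\ip\gamma H$ and $a_n=|\gamma|\sqrt{2s_n}$. We have shown that the law of $r$ under $\Gamma_{t_n}^p/\|\Gamma_{t_n}\|_p^p$ differs by $o(1)$, in total variation, from the normal law with mean $a_n^2$ and variance $a_n^2/p$. For $0<R\le\infty$ let
\[
I_1(R)=2\beta|\gamma|^2+\int_{|r|\le R}r\sinh r\,dj,\qquad I_2(R)=2\beta|\gamma|^2+\int_{|r|\le R}r^2\cosh r\,dj .
\]
Since $r\sinh r<r^2\cosh r$ for $r\ne0$, we have $I_1(\infty)<I_2(\infty)$ whenever the latter is finite.

Let first $p>1$. The law of $r$ is normal, with mean $t_n\ip V\gamma=t_nI_1(\infty)$ and variance $t_n\ip{D\gamma}\gamma/p=t_nI_2(\infty)/p$. So both $t_nI_1(\infty)/a_n^2$ and $t_nI_2(\infty)/a_n^2$ tend to $1$, a contradiction.

Now let $p=1$, where these moments may be infinite. By \eqref{Pt} and \eqref{cos}, $\int e^{-i\xi r}dP_t=e^{-t(X(\xi)+iY(\xi))}$ for $\xi\in\R$, where
\[
\begin{aligned}
X(\xi)&=\beta|\gamma|^2\xi^2+\int(1-\cos\xi r)\cosh r\,dj,\\
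Y(\xi)&=2\beta|\gamma|^2\xi+\int\sin(\xi r)\sinh r\,dj .
\end{aligned}
\]
Comparing characteristic functions, we see that the exponential of
\[
-t_n(X+iY)(\xi/a_n)+i\xi a_n+\xi^2/2
\]
tends to $1$ uniformly for $\xi\in[0,1]$. This expression is continuous and vanishes at $\xi=0$, so it tends uniformly to $0$. Thus
\begin{equation}\label{XY}
t_nX(\xi/a_n)\to\frac{\xi^2}2\quad\mbox{uniformly on }[0,1],\qquad\frac{t_n}{a_n}Y(1/a_n)\to1 .
\end{equation}
Pass to a subsequence with $t_n/a_n^2\to\theta\in[0,\infty]$. The first limit in \eqref{XY} gives $\theta I_2(R)\le1$ for all large finite $R$, so $\theta<\infty$. Integrating that limit over $[0,1]$ gives
\[
t_n\int\min\{1,r^2/a_n^2\}\cosh r\,dj\le C .
\]
If $|r|>R$ and $a_n\ge R$, then $a_n^{-1}|\sin(r/a_n)|\le R^{-1}\min\{1,r^2/a_n^2\}$. So the second limit in \eqref{XY} yields $1\le\theta I_1(R)+C/R$. It follows that $\theta>0$, and therefore $I_2(\infty)<\infty$. Letting $R\to\infty$ we get
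\[
1\le\theta I_1(\infty)<\theta I_2(\infty)\le1,
\]
which is again a contradiction.
\end{proof}

\subsection{Discussion}
Theorems \ref{thm-large} and \ref{thm-small} show that the $L^p$ behavior is decided by the symbol near one point of the tube. This point is $0$ for $p\ge2$ and $i(2/p-1)\rho$ for $p<2$. If $p>1$ it is an interior point, so the symbol is analytic there whatever the tail of $J$. This is why heavy tails do not change the powers of $t$, in contrast with Euclidean space.

For $p=1$ the point lies on the boundary, and the tail does matter. Here $\Lambda(\rho)=0$ and $c(-i\rho)=1$, so for every $u_0\in L^1$,
\[
\big\|u(t)-\MM_1(\omega)\,e^{-2\ip\rho H}\,\Gamma_t(H)\big\|_1\to0 .
\]
In general $\Gamma_t$ cannot be replaced by a Gaussian. For example, if $L=-(-\Delta_M)^\alpha$ with $0<\alpha<1$, then $\F P_t(\xi)=\exp\big(-t(|\xi|^2+2i\ip\xi\rho)^\alpha\big)$. At the scale $t^{1/\alpha}$, this measure converges to a one-sided stable law along $\rho$.

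When the equation is regularizing, the profile can be written in terms of the fundamental solution itself.

\begin{coro}\label{cor-mass}
Assume that $\Pi_1$ has a bounded density, as is the case for the heat and fractional heat equations. Define $\MM_p$ by \eqref{mass} for $1\le p<2$, and $\MM_p=(u_0*\Phi_0)/\Phi_0$ for $2<p\le\infty$. Then, for every $u_0\in L^1(M)$ and $p\ne2$,
\[
\frac{\|u(t)-\MM_p\,\Pi_t\|_p}{\|\Pi_t\|_p}\to0\qquad\mbox{as }t\to\infty .
\]
If $p<2$ and $u_0$ has a first moment, the quotient is $O(t^{-1/2})$.
\end{coro}

\begin{proof}
We have $\|u(1)\|_p\le C\|u_0\|_1$ and $\|\Pi_t-w_t\|_p\le C\|R_t\|$. Let $p<2$. Then Proposition \ref{prop-kernel} holds with $\Pi_t$ in place of $w_t$, and $\|\Pi_t\|_p\asymp\tau_te^{t\Lambda(\gamma)}$ as in \eqref{norm}. By \eqref{mass2}, $\|\MM_p\phi\|_p\le\|u_0\|_1\|\phi\|_p$ for radial $\phi$. The claims now follow from Lemma \ref{lem-gauss} and Theorem \ref{thm-small}.

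Let $p>2$. Theorem \ref{thm-large} with datum $\Pi_1$ shows that $e^{\kappa t}t^{\nu/2}\Pi_t\to c_0\Phi_0$ in $L^p$ and uniformly. For $t\ge2$, $\hat\Pi_t$ is positive and, by the Plancherel formula, integrable against $\varpi$. So \eqref{inv} gives $\Pi_t\le\Pi_t(O)\Phi_0$. Hence $e^{\kappa t}t^{\nu/2}\Pi_t/\Phi_0$ is bounded and tends locally uniformly to $c_0$. Since $u_0*\Phi_0$ belongs to $L^p$ and vanishes at infinity, $e^{\kappa t}t^{\nu/2}\MM_p\Pi_t\to c_0\,u_0*\Phi_0$ in $L^p$. We conclude by \eqref{limits}.
\end{proof}

\begin{rema}
For the heat equation the same limit holds at $p=2$, with $\MM_2$ given by \eqref{mass}. Indeed, it is proved in \cite{Pa} for continuous data with compact support. It extends by density, because $\|u(t)\|_2$ and $\|\MM_2\Pi_t\|_2$ are both at most $\|u_0\|_1\|\Pi_t\|_2$. Together with Corollary \ref{cor-mass}, this shows that the main theorem of \cite{Pa} holds for all integrable data.
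\end{rema}

\begin{thebibliography}{99}

\bibitem{AJ} J.-Ph. Anker, L. Ji, Heat kernel and Green function estimates on noncompact symmetric spaces. {\em Geom. Funct. Anal.} 9 (1999), 1035--1091.

\bibitem{APZ} J.-Ph. Anker, E. Papageorgiou, H.-W. Zhang, Asymptotic behavior of solutions to the heat equation on noncompact symmetric spaces. {\em J. Funct. Anal.} 284 (2023), 109828.

\bibitem{BGFW} C. Bandle, M. d. M. Gonz\'alez, M. A. Fontelos, N. Wolanski, A nonlocal diffusion problem on manifolds. arXiv:1510.09190.

\bibitem{Bo} Ph. Bougerol, Th\'eor\`eme central limite local sur certains groupes de Lie. {\em Ann. Sci. \'Ecole Norm. Sup.} (4) 14 (1981), 403--432.

\bibitem{CGM} J. A. Ca\~nizo, A. G\'arriz, D. A. Mar\'in, Sharp asymptotic behaviour of symmetric and non-symmetric solutions of the heat equation in the hyperbolic space. arXiv:2604.13669.

\bibitem{CCR} E. Chasseigne, M. Chaves, J. D. Rossi, Asymptotic behavior for nonlocal diffusion equations. {\em J. Math. Pures Appl.} (9) 86 (2006), 271--291.

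\bibitem{Co1} M. Cowling, The Kunze--Stein phenomenon. {\em Ann. of Math.} (2) 107 (1978), 209--234.

\bibitem{Co2} M. Cowling, Herz's ``principe de majoration'' and the Kunze--Stein phenomenon. {\em Harmonic analysis and number theory}, CMS Conf. Proc. 21, Amer. Math. Soc., 1997, 73--88.

\bibitem{CoGM} M. Cowling, S. Giulini, S. Meda, $L^p$--$L^q$ estimates for functions of the Laplace--Beltrami operator on noncompact symmetric spaces. I. {\em Duke Math. J.} 72 (1993), 109--150.

\bibitem{G1} R. Gangolli, Isotropic infinitely divisible measures on symmetric spaces. {\em Acta Math.} 111 (1964), 213--246.

\bibitem{G2} R. Gangolli, On the Plancherel formula and the Paley--Wiener theorem for spherical functions on semisimple Lie groups. {\em Ann. of Math.} (2) 93 (1971), 150--165.

\bibitem{GIMM} M. d. M. Gonz\'alez, L. I. Ignat, D. Manea, S. Moroianu, Concentration limit for non-local dissipative convection-diffusion kernels on the hyperbolic space. arXiv:2302.02624.

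\bibitem{He} S. Helgason, {\em Groups and Geometric Analysis}. Academic Press, 1984.

\bibitem{Ko} C. Kogler, Local limit theorem for random walks on symmetric spaces. arXiv:2211.11128.

\bibitem{LW} M. Liao, L. Wang, L\'evy--Khinchin formula and existence of densities for convolution semigroups on symmetric spaces. {\em Potential Anal.} 27 (2007), 133--150.

\bibitem{NRS} M. Naik, S. K. Ray, J. Sarkar, $L^p$-asymptotic behaviour of solutions of the heat equation on Riemannian symmetric spaces of noncompact type. arXiv:2404.09985.

\bibitem{NPP} E. K. Narayanan, A. Pasquale, S. Pusti, Asymptotics of Harish-Chandra expansions, bounded hypergeometric functions associated with root systems, and applications. {\em Adv. Math.} 252 (2014), 227--259.

\bibitem{Pa} E. Papageorgiou, $L^p$ asymptotics for the heat equation on symmetric spaces for non-symmetric solutions. arXiv:2411.02940.

\bibitem{Pa2} E. Papageorgiou, Long-time asymptotics for the heat kernel and for heat equation solutions on homogeneous trees. arXiv:2603.11232.

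\bibitem{SW} R. L. Schilling, J. Wang, On the coupling property of L\'evy processes. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011), 1147--1159.

\bibitem{To} F. Tolli, A Berry--Esseen theorem on semisimple Lie groups. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 275--290.

\bibitem{V} J. L. V\'azquez, Asymptotic behaviour for the heat equation in hyperbolic space. arXiv:1811.09034.

\end{thebibliography}
\end{document}
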